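# Order of the chiral phase transition in QED₃ with finite gauge boson mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral phase diagram of QED$_3$ with gauge boson mass $m_a$ is studied analytically in the instantaneous rainbow approximation, keeping the full momentum and angular dependence of the gap equation. For two flavors we show that the critical mass obeys $0.0017<m_a^{crit}/\alpha<0.0038$, where $\alpha=Ne^2$. With the exact static one-loop polarization, the transition at low temperature is proved to be first order for every $m_a<m_a^{crit}$. Near $m_a^{crit}$ the whole phase diagram is determined. It contains exactly one tricritical point, at $T_t\simeq m_0/\ln(\alpha/m_0)$, where $m_0$ is the fermion mass in the vacuum. Along the first-order line the fermion mass jumps by $m_0(1-T/T_t)$ to leading order.

---

Three-dimensional quantum electrodynamics (QED$_3$) is a standard testing ground for dynamical chiral symmetry breaking (DCSB), which sets in below a critical flavor number [1,2]. It also serves as an effective theory of the cuprates. There DCSB represents antiferromagnetic (AF) order, and a gauge boson mass $m_a$ represents superconducting (SC) order [3].

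At finite temperature the gap equation is usually treated in the instantaneous approximation [4]. Li, Zhou, Feng, Sun and Zong [5] solved it numerically at finite temperature $T$ and chemical potential $\mu$. They found that the DCSB region shrinks as $m_a$ grows and disappears at $m_a\approx0.018\alpha$, but did not determine the order of the transition. Li and Liu [6] included the screening due to $\mu$. Later numerical work found a second-order transition at high temperature and a first-order one at high density [7] (see also [8]), and a continuous transition at the critical mass in the vacuum [9]. The analytic treatments known to us simplify the kernel. They include the dependence on an infrared cutoff [10] and a first-order transition in $\mu$ for the related equation of graphene [11].

In this paper we work with the unsimplified kernel. We enclose the critical mass, prove that the low-temperature transition is first order for all subcritical masses, and find the complete phase diagram near the critical mass.

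Consider $N$ four-component massless fermions. As in Ref. [5], we take the bare vertex, neglect the wave function renormalization and keep only the static temporal part of the gauge boson propagator. We measure momenta in units of $\alpha/8$, and write $M=8m_a/\alpha$, $g=2/(\pi N)$ and $\int_K=\int d^2K/2\pi$. Equation (12) of Ref. [5] then reads

$$
m=V[m\chi(E)],\qquad (V\rho)(P)=g\int_K v(|\mathbf P-\mathbf K|)\rho(K),\qquad v(Q)=\frac1{Q^2+\Pi(Q)+M^2},\tag{1}
$$

where $E=\sqrt{K^2+m^2(K)}$ and

$$
\chi(E)=\frac{W'(E)}{E},\qquad W(E)=T\ln\Big(2\cosh\frac ET+2\cosh\frac\mu T\Big).\tag{2}
$$

At $T=0$, $W=\max(E,\mu)$. We take $\mu\ge0$ and consider bounded, rotationally symmetric $m$. Two polarization functions are treated:

$$
\Pi_1=Q+\tau e^{-Q/\tau},\quad \tau=\frac{16\ln2}{\pi}T,\qquad\qquad 
\Pi_2=\frac8\pi\int_0^1dz\,W\big(Q\sqrt{z(1-z)}\big).\tag{3}
$$

The first is the ansatz of Refs. [4,5]; the factor $Q$ in its exponent is missing in Eq. (7) of Ref. [5]. The second is the exact static one-loop polarization of massless fermions, including its dependence on $\mu$ [6]. Both are convex in $Q$ and nondecreasing in $Q$, $T$ and $\mu$. With $\omega=W(0)$, both satisfy

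$$
0\le\Pi(Q)-Q\le C\omega^3/(Q+\omega)^2 .\tag{4}
$$

Throughout, $C$ and $c$ denote positive constants. A subscript $0$ on $v$ or $V$ means $T=\mu=0$.

To choose among solutions we need the thermodynamic potential relative to the symmetric phase [12]. The condensate density $\sigma=m\chi=\partial W(E)/\partial m$ increases with $m$. In terms of it the potential is, up to a positive factor,

$$
F[\sigma]=\int_K W_K^*(\sigma)-\frac12\int_K\sigma V\sigma,\qquad W_K^*(\sigma)=\sup_m\,[m\sigma-W(E)+W(K)].\tag{5}
$$

The function $W_K^*$ is convex, is at least $K\sigma^2/2$, and is infinite for $|\sigma|>1$. The form $V$ is compact on the space $\int_KK\sigma^2<\infty$. Hence $F$ has a minimizer $\sigma\ge0$, and $m=V\sigma$ solves Eq. (1).

The DCSB phase is the set where $\min F<0$. This minimum is continuous in $T$ and $\mu$. It is nondecreasing in $\mu$ and $M$, because $W'$ and $v$ are nonincreasing in them. At fixed $T$ the DCSB phase is therefore an interval $0\le\mu<\mu_c(T)$. We write $\mu_s(T)\le\mu_c(T)$ for the spinodal, where the largest eigenvalue of the linearized Eq. (1) equals one.

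We first determine the critical mass.

**Theorem 1.** *Let $N<N_c=\Gamma(1/4)^4/2\pi^3=2.786\ldots$ There is an $M_c>0$ such that the vacuum breaks chiral symmetry for $0<M<M_c$, while for $M\ge M_c$ Eq. (1) has no nonzero solution at any $T$ and $\mu$. For $N\ge N_c$ there is no nonzero solution for any $M>0$. For $N=2$,*

$$
0.0143<M_c<0.03 .\tag{6}
$$

*Proof.* Let $Lf=V_0[f/K]$. This is a compact symmetric operator on $L^2(dK)$ with a positive kernel. Its largest eigenvalue $\lambda(M)$ is simple and has a positive eigenfunction $\phi$, normalized by $\phi(0)=1$. The eigenvalue is continuous, strictly decreasing, and tends to zero as $M\to\infty$.

Any solution obeys $|m|\le V_0[|m|\chi]$. Multiplying by $\phi$ and integrating gives

$$
\int_0^\infty\phi|m|(1-K\chi)\,dK\le\Big(1-\frac1\lambda\Big)\int_0^\infty\phi|m|\,dK .\tag{7}
$$

Since $K\chi<1$ wherever $m\neq0$, there is no nonzero solution if $\lambda\le1$. If $\lambda>1$, the quadratic part of $F$ in the vacuum takes negative values. Thus $M_c$ is defined by $\lambda=1$, and it remains to estimate $\lambda$.

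For $M<1/2$ put $M=1/(2\cosh b)$. Then $v_0=\coth b\,[(Q+Me^{-b})^{-1}-(Q+Me^{b})^{-1}]$. We use

$$
\frac1{Q+q}=\int_0^\infty dr\,J_0(Qr)\int_0^\infty\frac{s\,e^{-qrs}\,ds}{(1+s^2)^{3/2}} .
$$

The inner integral is ${\rm Prob}(X>\ln qr)$ for the random variable $X=\ln(\xi/s)$. Here $\xi$ is exponentially distributed with unit mean, and $s$ is independent of it with density $s(1+s^2)^{-3/2}$. The variance of $X$ is $\pi^2/6+\pi^2/6=\pi^2/3$. With $t=\ln Mr$ we obtain

$$
v_0(Q)=\int_0^\infty J_0(Qr)\,u\,dr,\qquad u(t)=\coth b\;{\rm Prob}(|X-t|<b).
$$

Plancherel's theorem gives $\int u^2dt=\int v_0^2Q\,dQ=2\coth^2b\,(b\coth b-1)$.

After the angular average, $L=gJuJ$, where $J$ has the kernel $J_0(Pr)$. In the variable $t$, $J^2$ is convolution with $\sum_nc_ne^{-(2n+1/2)|t|}$, where $c_n=[(1/2)_n/n!]^2$. Hence $\lambda=g\|u^{1/2}k(-i\partial_t)u^{1/2}\|$, with

$$
k(\nu)=\sum_{n\ge0}\frac{(4n+1)c_n}{(2n+\frac12)^2+\nu^2}=\frac1{\frac14+\nu^2}+R(\nu),\qquad \frac{R(0)}{1+4\nu^2/25}\le R(\nu)\le R(0).
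$$

The value $k(0)=\Gamma(1/4)^4/4\pi^2$ is the known sharp constant in the two-dimensional Kato inequality [13]. It gives $R(0)=0.3768\ldots$

For the upper bound we use Keller's inequality [14]: if $-\partial_t^2-U$ has the eigenvalue $-1/4$, then $\int U^2dt\ge2/3$. It implies $\|u^{1/2}(\frac14-\partial_t^2)^{-1}u^{1/2}\|^2\le\frac32\int u^2dt$, and so

$$
\lambda\le g\coth b\,\Big[R(0)+\sqrt{3(b\coth b-1)}\Big].\tag{8}
$$

At $M=0.03$ we have $b=3.5057$, and the right side is below $3.13g$. For $N=2$, $g=1/\pi$, so $\lambda<1$.

For the lower bound we use $\lambda\ge g\int u\zeta^2dt/\langle\zeta,k^{-1}\zeta\rangle$. Let $\zeta^2$ be a Gaussian density of variance $w^2$ centered at $\langle X\rangle$. The function $1/k$ is concave in $\nu^2$, being a harmonic sum of linear functions. Jensen's inequality then gives

$$
\lambda\ge g\,k(1/2w)\,[1-\langle q(X-\langle X\rangle)\rangle],\qquad q(x)={\rm Prob}(|x+Z|>b),\tag{9}
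$$

where $Z$ is a centered Gaussian of variance $w^2$. Choose $b=\sqrt3\,w$ and put $z=x/w$. Then

$$
w^2q''(x)=\sqrt{6/\pi}\;e^{-(3+z^2)/2}\Big[\cosh\sqrt3z-\frac z{\sqrt3}\sinh\sqrt3z\Big].
$$

The bracket is at most $1+z^2/2$, since all its later Taylor coefficients are negative. Therefore $q''(x)\le q''(0)$, and

$$
\langle q\rangle\le q(0)+\frac{\pi^2}{6}q''(0)<0.0833+0.5073/w^2.
$$

For $w^2=6$ we have $M=0.01436\ldots$ and $\lambda>3.80\times0.832\,g>\pi g$. This proves Eq. (6).

Finally, $\lambda\le gk(0)\coth b$. Together with Eq. (9) for $1\ll w\ll b$, this shows that $\lambda\to gk(0)=N_c/N$ as $M\to0$. ∎

Equation (6) gives $0.0017<m_a^{crit}/\alpha<0.0038$. The upper bound uses only $\Pi\ge Q$, so it also holds for the polarization as printed in Ref. [5]. The value $0.018$ quoted there is thus excluded in the stated units $\alpha=1$. It does lie in our interval if read in units of $\alpha/8$, which suggests a difference of normalization.

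We now turn to the order of the transition.

**Theorem 2.** *Take $\Pi=\Pi_2$, $2\le N<N_c$ and any $0\le M<M_c$. At $T=0$, and at all sufficiently small $T$, we have $\mu_c>\mu_s$ and the fermion mass jumps at $\mu_c$. At $\mu=0$ the thermal transition is continuous.*

*Proof.* Set $T=0$ and $\mu=\mu_s$. Let $f>0$ be the critical mode, so that $f=V\rho$ with $\rho=f\,\Theta(K-\mu)/K$. As a trial state we take $\sigma=m\chi(E)$ with $m=tf$. Since $\int_K|\sigma-t\rho|=O(t^3)$,

$$
F=\frac{t^2}2\int_\mu^\infty f^2dK-\int_K[\max(E,\mu)-\max(K,\mu)]+O(t^6).
$$

The region $K>\mu$ is expanded in $m$. The thin layer where $K<\mu<E$ contributes $m^4(\mu)/8\mu+o(t^4)$ to the last integral. Thus

$$
F=\frac{t^4}8\int_\mu^\infty\frac{f^4(K)-f^4(\mu)}{K^2}\,dK+o(t^4).\tag{10}
$$

The quartic coefficient is negative if $f$ is nonincreasing for $K\ge\mu$. This is not automatic, because the source $\rho$ has a hole at $K<\mu$. We shall show that it follows from the flatness of $\Pi_2$ below $2\mu$.

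At $T=0$, Eq. (3) gives $\Pi=8\mu/\pi$ for $Q\le2\mu$. For $Q=2\mu/\cos\varphi$ it gives

$$
\Pi'=\frac2\pi(\varphi+\sin\varphi\cos\varphi)\ge1-\frac{2\mu}Q .\tag{11}
$$

We also need to know that $\mu_s$ is small. Since $\Pi\ge0.8Q+0.2(8\mu/\pi)$, rescaling momenta by $0.8$ bounds the largest eigenvalue by $\lambda(M')/0.8$, where $M'^2=2.5\mu/\pi$. For $\mu\ge0.012$ we have $M'>0.095$, and Eq. (8) gives $\lambda(0.095)<2.47g<0.8$. Hence $\mu_s<0.012$.

The mode $f$ is the limit of normalized iterates of the linearized operator. It therefore suffices to show that this operator preserves nonnegative nonincreasing functions on $[\mu,\infty)$. Such functions are superpositions of indicator functions of intervals $[\mu,R]$.

Fix $P\ge\mu$, let $Q^2=P^2+K^2-2PK\cos\theta$, and define

$$
p(Q)=-\frac{v'(Q)}Q=\Big(2+\frac{\Pi'}Q\Big)v^2,\qquad S(K)=\frac1\pi\int_0^\pi p(Q)\sin^2\theta\,d\theta .
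$$

An integration by parts in $\theta$ shows that the angular average $\bar v$ of $v$ obeys

$$
-\frac1P\frac{\partial\bar v}{\partial P}=\frac1\pi\int_0^\pi p(Q)\Big(1-\frac KP\cos\theta\Big)d\theta=\frac1K\frac{\partial (K^2S)}{\partial K}.\tag{12}
$$

Integrating over $\mu<K<R$, we see that the required inequality is

$$
H(R)\equiv RS(R)-\mu S(\mu)+\int_\mu^RS\,dK\ge0\qquad(R\ge\mu).\tag{13}
$$

It is linear in $p$, so $p$ may be split into pieces.

Consider first a shell $p=\delta(Q-s)$, and put $a=|P-s|$ and $A=P+s$. Then $K^2S\propto\sqrt{(K^2-a^2)(A^2-K^2)}$ for $a<K<A$, and $S=0$ otherwise. If $a\ge\mu$, then $S(\mu)=0$ and Eq. (13) holds.

Suppose instead that $a<\mu$ and $s\ge2\mu$. Measuring momenta temporarily in units of $\mu$, we have $A\ge4-a$. By Eq. (12), $H$ first rises from zero and then falls, so only $R=\infty$ needs checking. We have

$$
\frac1{S(1)}\int_1^AS\,dK=\int_1^A\sqrt{\frac{1-a^2/K^2}{1-a^2}}\sqrt{\frac{A^2-K^2}{A^2-1}}\,\frac{dK}K\ \ge\ \frac12+\frac{I(A)-1/2}{\sqrt{1-a^2}},\tag{14}
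$$

where

$$
I(A)=\int_1^A\sqrt{\frac{A^2-K^2}{A^2-1}}\,\frac{dK}K=\frac{A\,{\rm arccosh}A}{\sqrt{A^2-1}}-1 .
$$

To obtain Eq. (14), bound the first square root, which is concave in $K^{-2}$, by its chord on $[0,1]$, and use $\int_1^\infty K^{-3}dK=1/2$.

The function $I$ is increasing, with $I(3.5)>1.008$, $I(3.25)>0.941$ and $I(3)>0.869$. These values make the right side of Eq. (14) exceed one for $a\le\frac12$, for $\frac12\le a\le\frac34$ and for $\frac34\le a<1$, respectively. Thus Eq. (13) holds for every shell with $s\ge2\mu$.

Below $2\mu$ only the small Maxwell contribution $p=2v^2$ remains. Define $\tilde p=p$ for $Q\le2\mu$, $\tilde p=p(2\mu)$ for $2\mu<Q\le5.1\mu$, and $\tilde p=0$ beyond. For $Q=(2+z)\mu$ with $0\le z\le3.1$, Eq. (11) and $\mu<0.012$ give

$$
\frac{\Pi'}{2Q}\ge1.6z,\qquad \frac{v^2(2\mu)}{v^2(Q)}\le(1+0.441z)^2\le1+1.5z .
$$

Hence $p-\tilde p$ is nonnegative, and it consists of shells with $s\ge2\mu$.

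It remains to treat $\tilde p$. For $P\ge3\mu$, each of its shells has $a\ge\mu$ or $s\ge2\mu$. For $\mu\le P<3\mu$ and $K\le2.1\mu$, we have $Q\le5.1\mu$. In this range $\tilde p_{\max}/\tilde p_{\min}\le(1+\pi\mu/2)^2<1.04$. The middle expression in Eq. (12) is then positive, which proves Eq. (13) for $R\le2.1\mu$. For larger $R$,

$$
H\ge\tfrac12\mu\,(1.1\,\tilde p_{\min}-\tilde p_{\max})>0 .
$$

So $f$ is nonincreasing, and Eq. (10) gives $\min F<0$ at the spinodal. By continuity, $\mu_c(T)>\mu_1$ for some $\mu_1>\mu_s(0)$ and all small $T$. For $\mu\ge\mu_1$, and for small $T$ and $\sup|m|$, the operator $V\chi(E)$ has largest eigenvalue below one. There is then no small nonzero solution near $\mu_c$, and the mass jumps.

At $\mu=0$, $\chi$ is strictly decreasing in $E$. A nonzero solution therefore requires the linearized eigenvalue to exceed one, and the solutions must shrink to zero as it tends to one. ∎

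Near the critical mass much more can be said. The eigenfunction $\phi$ is nonincreasing, because convolution preserves nonnegative radially nonincreasing functions. Define

$$
D=\int_0^\infty\phi^2dK,\qquad B=\int_0^\infty\frac{1-\phi^4}{K^2}\,dK>0,\qquad \epsilon=D\Big(1-\frac1\lambda\Big).\tag{15}
$$

As $M\to M_c$, $D$ and $B$ have positive limits. By first-order perturbation theory, $\epsilon$ vanishes linearly in $M_c-M$.

**Theorem 3.** *Take either polarization, any $N<N_c$, and $M$ sufficiently close below $M_c$. Let $m_0$ be the value of $m(0)$ in the vacuum. Then $m_0=\epsilon+O(\epsilon^2)$, and for $T>0$ the following hold as $M\to M_c$.*

*(a) The phase boundary satisfies $T\ln[2+2\cosh(\mu_c/T)]=m_0+O(m_0^2)$. It ends at $T_c=m_0/(2\ln2)+O(m_0^2)$.*

*(b) There is a single temperature $T_t$ such that the transition is first order for $T<T_t$ and continuous for $T_t\le T\le T_c$. It satisfies*

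$$
2e^{-m_0/T_t}=BT_t\,[1+o(1)],\qquad\text{so that}\qquad \frac{m_0}{T_t}=\ln\frac2{Bm_0}+\ln\ln\frac2{Bm_0}+o(1).\tag{16}
$$

*(c) Uniformly for $T<T_t$, the jump of $m(0)$ is $m_0(1-T/T_t)+o(m_0)$.*

The proof rests on a reduction of Lyapunov–Schmidt type, with errors that stay uniform as $T\to0$. Write $m=xf$ with $f(0)=1$ and $x\ge0$, and set $y=x^2$. Let $\eta=W(x)$, which is comparable to $x+T+\mu$, and let $\ell=\ln(1/\eta)$. In place of Eq. (1) consider

$$
\Lambda f=V\rho,\qquad \rho=f\chi(E),\qquad E^2=K^2+yf^2,\tag{17}
$$

with $\Lambda$ unknown. For $x>0$ the gap equation is $G\equiv1-\Lambda=0$.

**Lemma.** *Let $M$ be near $M_c$, let $\eta$ be small, and let $T>0$ or $T=\mu=0<x$. In a fixed small sup-norm neighborhood of $\phi$, Eq. (17) has exactly one solution. It is smooth in $y$, and for $T>0$ also in $T$ and $\mu$. With $\tilde D=\int_Kf^2\chi=D+O(\eta)$,*

$$
\partial_yG=\frac\Lambda{2\tilde D}\,\Gamma,\qquad \Gamma=\chi(x)-B+\Delta,\qquad \Delta=O(\eta\ell),\tag{18}
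$$

$$
G=\frac\lambda D(\eta-\epsilon)+O(\eta^2).\tag{19}
$$

*Proof.* Let $f$ be near $\phi$. From Eq. (2), $\chi(E)\le C/W(E)\le C/(K+\eta)$. Also

$$
0\le\int_K\Big(\frac1K-\chi\Big)\le\int_0^\infty\Big(1-\frac KE\Big)dK+\int_0^\infty[1-W'(K)]\,dK\le C\eta .\tag{20}
$$

Equation (4) and convexity give $0\le1-\Pi'\le C\eta^3/(Q+\eta)^3$. It follows that $(V_0-V)\rho=O(\eta^2)$, and that $V\rho-Lf$ and its gradient are $O(\eta)$.

Further, $|\nabla^2v|\le CQ^{-1}(1+Q)^{-3}+C\Pi''$, and $\int Q\,\Pi''dQ=\Pi(0)\le C\eta$. Hence $|\nabla^2V\rho|\le C\ell$. For a radial function this implies

$$
|\partial(V\rho)/\partial K^2|\le C\ell .\tag{21}
$$

Call $f$ regular if $|\partial f/\partial K^2|\le1/\eta$. For regular $f$ we have $dE^2/dK^2=1+O(\eta)$. The function $W'$ is concave, or first convex and then concave, so $\chi(E)$ has only one maximum. Its total variation over $K>K_1$ is therefore at most $C/(K_1+\eta)$. With $\dot\chi=d\chi/dE^2$, this gives

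$$
\int_K|\dot\chi|\le\frac C\eta,\qquad \int_K\min(K,1)\,|\dot\chi|\le C\ell .\tag{22}
$$

The map $f\mapsto Lf/(Lf)(0)$ fixes $\phi$. Its derivative there has spectral radius below one, because $\lambda$ is simple and dominant. It is thus a contraction on a small ball around $\phi$, in a norm equivalent to the sup norm.

The map $f\mapsto V\rho/(V\rho)(0)$ differs from it by $O(\eta)$, and its images are regular by Eq. (21). Since $\partial\rho/\partial f=\chi+2yf^2\dot\chi$, Eqs. (20) and (22) show that the derivatives of the two maps also differ by $O(\eta)$ at regular $f$. The regular functions in the ball form a closed convex set, on which the second map is therefore a contraction. This gives existence and uniqueness. The implicit function theorem gives smoothness.

The contraction also gives $f-\phi=O(\eta)$, $\Lambda-\lambda=O(\eta)$ and, by Eq. (22), $\partial_yf=O(1/\eta)$. Taking the gradient of Eq. (17) and of its $y$ derivative shows that the same bounds hold for the gradients of $f-\phi$ and $\partial_yf$. Both functions vanish at $K=0$, so

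$$
|f-\phi|\le C\eta\min(K,1),\qquad |\partial_yf|\le C\eta^{-1}\min(K,1).\tag{23}
$$

Iterating Eq. (17) twice shows that $f$ and $\phi$ are $O(K^{-3/2})$ at large $K$. Hence $\tilde D=D+O(\eta)$.

Now differentiate Eq. (17) in $y$, multiply by $\rho$ and integrate. Because $V$ is symmetric, the terms $\chi f\partial_yf$ cancel, leaving

$$
\frac{\tilde D}\Lambda\,\partial_y\Lambda=\int_K\dot\chi\,(f^4+2yf^3\partial_yf).
$$

The second term is $O(\eta\ell)$ by Eqs. (22) and (23). In the first, Eq. (21) gives $dE^2/dK^2=1+O(\eta^2\ell)$, so we may integrate by parts:

$$
2\int_K\dot\chi f^4=-\chi(x)-\int_0^\infty\chi\,(f^4)'\,dK+O(\eta\ell)=-\chi(x)+\int_0^\infty\frac{1-f^4}{K^2}\,dK+O(\eta\ell).
$$

The second step replaces $\chi$ by $1/K$, using Eq. (20) and $|f'|\le C\ell K$.

Replacing $f$ by $\phi$ in the last integral also costs $O(\eta\ell)$. For $K>\eta$ this follows from Eq. (23). For $K<\eta$ it follows from $|1-f|\le C\ell K^2$ and $|1-\phi|\le CK^2\ln(1/K)$, the latter being a consequence of the same bound on $\nabla^2v$. This proves Eq. (18).

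At $y=0$, multiplying Eq. (17) by $\phi$ and integrating gives

$$
(\lambda-\Lambda)\int\phi f\,dK=\lambda\int\phi f\,[1-W'(K)]\,dK+O(\omega^2)=\lambda\omega+O(\omega^2).
$$

Since $dW(x)/dy=\chi(x)/2$, integrating Eq. (18) from $y=0$ yields Eq. (19). ∎

*Proof of Theorem 3.* We first show that the lemma captures every solution of Eq. (1). Take any sequence of nonzero solutions with $M\to M_c$, at arbitrary $T$ and $\mu$. The functions $m/\sup|m|$ are uniformly Lipschitz and uniformly $O(\ln K/K)$ at large $K$, so a subsequence converges uniformly.

The limit $f$ obeys $|f|\le L|f|$ with $\lambda=1$, which forces $f=\pm\phi$. Equation (7) then shows that $K\chi(E)\to1$ in measure on every bounded interval. This requires $m,T,\mu\to0$. Hence, for $M$ near $M_c$, all solutions belong up to sign to the family (17).

By Eq. (19), every nonzero solution has $W(x)=\epsilon+O(\epsilon^2)$, and in particular $x<2\epsilon$. In the vacuum $W(x)=x$, which gives $m_0$. The spinodal $G(0)=0$ has $\omega=\epsilon+O(\epsilon^2)$, and there are no solutions when $\omega>\epsilon+C\epsilon^2$. At $\mu=0$ the linearized eigenvalue decreases strictly with $T$ and determines $T_c$, as in Theorem 2. This proves (a). From now on $\omega=\epsilon+O(\epsilon^2)$, $x\le2\epsilon$ and $\ell\simeq\ln(1/\epsilon)$.

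Along the family define

$$
\Omega(y)=\int_K\Big[\frac{yf^2\chi}{2\Lambda}-W(E)+W(K)\Big].
$$

It equals $F$ when $\Lambda=1$. The symmetry of $V$ and Eq. (23) give

$$
\partial_y\Omega=\frac G{2\Lambda}\int_K\chi\,(f^2+2yf\partial_yf)=\frac{D+O(\eta)}{2\Lambda}\,G .\tag{24}
$$

The stationary points of $\Omega$ with $y>0$ are therefore exactly the nonzero solutions, and $\min F=\min\Omega$.

The order of the transition is now decided by the sign of $\Gamma$ on the spinodal. If $\Gamma(0)<0$, then $\Omega<0$ for small $y$, so $\mu_c>\mu_s$. At $\mu_c$ we then have $G(0)>0$, and the transition is first order. If $\Gamma>0$ for all $y>0$, there is no nonzero solution at $\mu_s$. Then $\mu_c=\mu_s$, and the solutions shrink to zero as $\mu\to\mu_c$.

Equation (2) gives the exact expressions

$$
\chi(x)=\frac{2\sinh(x/T)}x\,e^{-W(x)/T},\qquad\chi(0)=\frac2Te^{-\omega/T}.\tag{25}
$$

Since $\chi$ has only one maximum, $\chi(x)\ge\min[\chi(0),c/\epsilon]$ for $x\le2\epsilon$. Let $T_*\simeq\epsilon/\ell$ solve $2e^{-\epsilon/T_*}=BT_*$.

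If $\epsilon/T\le\epsilon/T_*-1$, then $\chi(0)>2B$, so $\Gamma>0$ and the transition is continuous. If $\epsilon/T\ge\epsilon/T_*+1$, then $\chi(0)<B/2$ and the transition is first order. Only the window between these ranges remains. In it $B/3<\chi(0)<3B$.

In the window we need derivatives of the error terms. Use the scaled variables $y/\epsilon^2$, $T/\epsilon$ and $\mu/\epsilon$. Since $T\ge c\epsilon/\ell$, each derivative of $\rho$ or $v$ with respect to these variables or to $f$ costs at most a power of $\ell$. By implicit differentiation, all derivatives of $f$, $\Lambda$ and $\tilde D$ of fixed order are $O(\ell^C)$. Those of $\Delta$ are therefore $O(\epsilon^{-2}\ell^C)$.

We apply the interpolation inequality $\|h'\|\le C\|h\|^{3/4}\|h''''\|^{1/4}+C\|h\|/d$, valid in the sup norm on an interval of length $d$. Since $\Delta=O(\epsilon\ell)$, its scaled first derivatives are $O(\epsilon^{1/4}\ell^C)$. In the same way, the scaled first derivatives of the remainder in Eq. (19) are $o(\epsilon)$.

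Along the spinodal it follows that $d\mu_s/dT$ and $d\omega/dT$ are $o(1)$. Equation (25) then gives $d\chi(0)/dT\ge c\ell/T$, while $d\Delta/dT=o(1/\epsilon)$. So $\Gamma(0)$ increases strictly with $T$ and has a single zero $T_t$. There $\chi(0)=B+O(\epsilon\ell)$, which is Eq. (16).

We must still exclude a first-order transition in the window when $\Gamma(0)\ge0$. At any zero of $\Gamma$ we have $\chi(x)=B+o(1)$, and

$$
\partial_y\ln\chi(x)=\frac1{2xT}\Big(\coth\frac xT-\frac Tx\Big)-\frac{\chi(x)}{2T}\ge\frac c{\epsilon T}.
$$

Since $\partial_y\Delta=o(\epsilon^{-2})$, $\Gamma$ is strictly increasing at each of its zeros. Hence $\Gamma(0)\ge0$ implies $\Gamma>0$ for $y>0$. This completes (b).

For (c), let $\vartheta=T/T_t<1$ and fix a small $\delta>0$. Then $\epsilon/T=[1+o(1)]\ell/\vartheta$. Using $\omega\le W(x)\le\max(x,\omega)+T\ln3$ in Eq. (25), we find, uniformly in $\vartheta$,

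$$
\begin{aligned}
\chi(x)&\le(3\ell/\vartheta)\,\epsilon^{\delta/2\vartheta}\to0 &&\text{for } x\le(1-\vartheta-\delta)\epsilon,\\
\chi(x)&\ge c\,\epsilon^{-\delta/3} &&\text{for } (1-\vartheta+\delta/2)\epsilon\le x\le2\epsilon .
\end{aligned}
$$

At $\mu_c$ the coexisting solution $y_1=x_1^2>0$ has $G(y_1)=0$ and $\Omega(y_1)=\Omega(0)=0$. By Eq. (24), $G$ must change sign in $(0,y_1)$.

If $x_1\le(1-\vartheta-\delta)\epsilon$, then $G$ is strictly decreasing on $[0,y_1]$, so it does not change sign. If $x_1\ge(1-\vartheta+\delta)\epsilon$, then $\partial_yG\ge c\epsilon^{-\delta/3}$ on a final interval of length at least $\delta^2\epsilon^2/4$, while $\partial_yG\ge-C$ everywhere. Then $G<0$ throughout $[0,y_1)$. Both cases are impossible, which proves (c). ∎

The leading-order boundary in (a) is that of the large-$N$ Gross–Neveu model in 2+1 dimensions [15]. In that model the transition is continuous at every $T>0$, and the potential is flat at the end point $T=0$. A tricritical point has been found there numerically, once finite-$N$ corrections [16] or a cutoff [17] are included. Theorem 3 identifies what produces it in QED$_3$: the fall of the mass function with momentum, measured by $B$. Since $T_t/T_c$ vanishes only logarithmically, the first-order line disappears very slowly as $m_a\to m_a^{crit}$.

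In the cuprate interpretation [3,5], the AF gap and the transition temperature vanish linearly as the SC order approaches its critical strength, with $2m_0/T_c\to4\ln2$. At any smaller strength, with density screening included, raising $\mu$ at low temperature destroys the AF order discontinuously.

In summary, we have enclosed the critical gauge boson mass, proved that the two-flavor transition with one-loop screening is first order at low temperature for all subcritical masses, and located the unique tricritical point near the critical mass. These statements concern homogeneous solutions of Eq. (1), not the untruncated theory. We have proved the uniqueness of the tricritical point only in a neighborhood of $M_c$, whose size we have not estimated. For the ansatz $\Pi_1$, which omits density screening, the first-order line is established only in that neighborhood.

---

[1] T. Appelquist, D. Nash and L.C.R. Wijewardhana, Phys. Rev. Lett. **60**, 2575 (1988).

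[2] V.P. Gusynin and P.K. Pyatkovskiy, arXiv:1607.08582.

[3] T. Pereg-Barnea and M. Franz, Phys. Rev. B **67**, 060503 (2003); G.Z. Liu and G. Cheng, Phys. Rev. D **67**, 065010 (2003).

[4] N. Dorey and N.E. Mavromatos, Nucl. Phys. B **386**, 614 (1992); I.J.R. Aitchison, N. Dorey, M. Klein-Kreisler and N.E. Mavromatos, Phys. Lett. B **294**, 91 (1992).

[5] J.F. Li, Y.Q. Zhou, H.T. Feng, W.M. Sun and H.S. Zong, arXiv:1009.1025.

[6] W. Li and G.Z. Liu, Phys. Rev. D **81**, 045006 (2010).

[7] H.T. Feng et al., Eur. Phys. J. C **73**, 2444 (2013).

[8] P.M. Lo and E.S. Swanson, arXiv:1307.5834.

[9] X.Z. Wang, J.F. Li, X.H. Yu and H.T. Feng, Chin. Phys. Lett. **32**, 111102 (2015); P.L. Yin, H.X. Xiao, H.T. Feng and H.S. Zong, arXiv:1608.04619.

[10] V.P. Gusynin and M. Reenders, Phys. Rev. D **68**, 025017 (2003).

[11] E.V. Gorbar, V.P. Gusynin, V.A. Miransky and I.A. Shovkovy, Phys. Rev. B **66**, 045108 (2002).

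[12] J.M. Cornwall, R. Jackiw and E. Tomboulis, Phys. Rev. D **10**, 2428 (1974).

[13] I.W. Herbst, Commun. Math. Phys. **53**, 285 (1977).

[14] J.B. Keller, J. Math. Phys. **2**, 262 (1961).

[15] K.G. Klimenko, Z. Phys. C **37**, 457 (1988); B. Rosenstein, B.J. Warr and S.H. Park, Phys. Rev. D **39**, 3088 (1989).

[16] J.L. Kneur, M.B. Pinto, R.O. Ramos and E. Staudt, arXiv:0705.0676.

[17] B. Mahato, D. Blaschke and D. Ebert, arXiv:2409.10507.
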